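\documentclass[pra,reprint]{revtex4-1}
\usepackage{braket}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ex}[lem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\DeclareMathOperator{\INC}{INC}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{abstract}
We determine the worst-case gate count of diagonal unitaries on $n$ qudits of fixed dimension $d$ whose diagonal consists of $k$ constant blocks. It is $\Theta(n+nk/\log(nk))$ for all $2\le k\le d^n$. Our circuits are exact and use one ancilla, while the lower bound allows any number of ancillas. This improves the bound $\cO(dn^2k)$ of Beer and Dziemba as well as the bound $\cO(nk)$ that follows from optimal comparators.

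The main tool stores $\Theta(\log k)$ bits in each rotation angle and reads them out exactly with a constant number of gates per angle. With $\poly(n)$ ancillas, circuits of permutation and phase gates cannot match this: we show that their optimal size is $\Theta(n+nk/\log n)$ for $k\le d^{n/2}$. The same tool gives oracles of size $\cO(2^n/n)$ for all Boolean functions with one ancilla, and it answers a question of Li and Luo on sparse state preparation.
\end{abstract}

\title{Optimal phase context decomposition of diagonal unitaries with a single ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Diagonal unitaries appear whenever a quantum algorithm writes a classical function into the phases of a state. Typical instances are
\begin{itemize}
\item the oracles of search and optimization algorithms,
\item the potential terms in simulations on a grid and
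\item the diagonal factors in decompositions of general unitaries.
\end{itemize}
A generic diagonal unitary on $n$ qubits costs $\Theta(2^n)$ gates \cite{bullock}. Much smaller circuits exist if the diagonal consists of few constant blocks,
\begin{align}\label{eq:U}
U=\diag(\underbrace{\phi_1,\dots,\phi_1}_{l_1},\dots,\underbrace{\phi_k,\dots,\phi_k}_{l_k}).
\end{align}
For such operators Welch, Bocharov and Svore \cite{welch} introduced the phase context decomposition, which spends one phase gate and two \emph{cascaded entanglers} on each boundary between blocks. Beer and Dziemba \cite{beer} extended it to qudits of dimension $d$. They obtained $\cO(dn^2k)$ gates with $\cO(n)$ ancillas and asked whether other methods can improve this scaling.

A first improvement follows from later work on quantum arithmetic. A cascaded entangler compares a register with a classical constant, and on qubits this takes $\Theta(n)$ gates with very few ancillas \cite{khattar}, even with a single borrowed one \cite{vandaele}. The resulting count $\cO(nk)$ is the best one known to us for general block lengths and $k\le 2^n/n$. Since the comparators are optimal, further progress requires many block boundaries to share their gates.

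Savings of this kind are known for related tasks, but they depend on the number $a$ of ancillas. Nie and Zi \cite{niezi} implement the oracle of any Boolean function with $\cO(2^n/\log(n+a))$ gates for $1\le a=\cO(2^n/n)$. They show that this is optimal over finite gate sets, where functions with $s$ ones can need $\Omega(s(n-\log s)/\log(n+a))$ gates. Li and Luo \cite{liluo} prepare states with $s$ nonzero amplitudes using $\cO(n+ns/\log(n+a))$ gates for $a=\cO(n+ns/\log(ns))$. They prove optimality under a restriction on the rotations and ask whether the restriction can be dropped. The $T$-count of sparse tables, a different cost measure, is studied in \cite{tcount}. None of these results covers the operators (\ref{eq:U}), whose blocks may be exponentially long.

In this paper we settle the question of \cite{beer} for every fixed $d$:
\begin{itemize}
\item Every operator (\ref{eq:U}) has an exact circuit with $\cO(n+nk/\log(nk))$ gates and one ancilla. No number of ancillas allows a smaller order (theorem \ref{thm:main}).
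\item With only the gates of \cite{beer}, and the same $k-1$ phase gates, $\cO(n+nk/\log n)$ gates suffice. For $k\le d^{n/2}$ and $\poly(n)$ ancillas this is optimal among circuits of that type (theorem \ref{thm:monomial}).
\item With arbitrary single-qubit gates, the sizes that \cite{niezi,liluo} reach with their largest ancilla registers are attained with one ancilla and $\cO(\log s)$ ancillas, respectively (corollary \ref{cor:apps}).
\end{itemize}
For growing $d$ we also obtain the bound $\cO(nk)$ with a constant independent of $d$ (corollary \ref{cor:uniform}).

\section{Overview of the algorithm}

We use the notation of \cite{beer}. Basis states of a register are identified with integers, the most significant digit being on the left. We write $\INC\ket{t}=\ket{t+1}$ and $M\ket{t}=\ket{-t}$ modulo $d$, and $P(\phi)$ multiplies $\ket{1}$ by $\phi$. The gates $\land_1$ and $\land_2$ are $\INC$-gates with one and two controls on the value $1$. The bracket $[A]$ is $1$ if the statement $A$ holds and $0$ otherwise. Logarithms without an index have base $2$.

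The \emph{elementary gates} are $\land_1$, $\land_2$ and all single-qudit unitaries. The \emph{classical gates} are $\land_1$, $\land_2$, $M$ and the powers of $\INC$. Inverting a classical gate or changing its control values costs $\cO(1)$ classical gates. A circuit of classical gates and diagonal single-qudit gates is called \emph{monomial}. The circuits of \cite{beer} are of this type.

All circuits are exact, and ancillas start and end in $\ket{0}$. To \emph{write} $f(x)$ means to map $\ket{x}\ket{0}$ to $\ket{x}\ket{f(x)}$, and to \emph{erase} it means to run the inverse circuit. Constants may depend on $d$ unless they are called \emph{absolute}.

The algorithm splits the block boundaries into groups and treats each group jointly. If $k$ is polynomial in $n$, a group contains $\Theta(\log n)$ boundaries and costs $\cO(n)$ gates, like a single comparator. If $k$ is larger, a group contains about $k^{1/5}$ boundaries, among which the input is located by a $d$-ary search. The search reads the boundaries from a table stored in rotation angles, with $\Theta(\log k)$ digits per angle. In both cases the workspace is borrowed from the leading digits of the input.

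\section{Phase context decomposition into groups}

A \emph{step operator} with \emph{breakpoints} $0\le c_1<\dots<c_\kappa<d^n$ and real angles $\theta_1,\dots,\theta_\kappa$ is defined by
\begin{align*}
S\ket{x}=\exp\Big(\mathrm{i}\sum_{i=1}^{\kappa}\theta_i\,[x\ge c_i]\Big)\ket{x}.
\end{align*}
The phase context decomposition \cite{welch,beer} writes (\ref{eq:U}) as $U=\phi_1S$ with $\kappa=k-1$, $c_i=l_1+\dots+l_i$ and $e^{\mathrm{i}\theta_i}=\phi_{i+1}/\phi_i$. The cascaded entangler for $c_i$ adds $[x\ge c_i]$ to a target qudit. Any partition of the breakpoints into groups factors $S$ into smaller step operators.

We need two standard tools. The first is a simple form of known decompositions of multi-controlled gates \cite{barenco,jiang}, and the second is unary iteration \cite{babbush}.

\begin{lem}\label{lem:control}
A single-qudit gate with $m\ge1$ controls on arbitrary values costs $\cO(m^3)$ elementary gates and no ancilla. The constant is absolute.
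\end{lem}
\begin{proof}
Let $Q=ADA^\dagger$ with $D$ diagonal and $\det D=1$. The cyclic equations $D_t=E_t/E_{t-1}$ are then solvable, so $D=E\,\INC\,E^\dagger\,\INC^\dagger$ for a diagonal unitary $E$. For $m=1$ it suffices to control the two factors $\INC^{\pm1}$.

After rescaling by phases, the same identity gives $Q=Q_1Q_2Q_1^\dagger Q_2^\dagger$ with $\det Q_1=\det Q_2=1$. For $m\ge2$ we condition $Q_1^{\pm1}$ on one half of the controls and $Q_2^{\pm1}$ on the other half. The cost obeys $T(m)\le4T(\lceil m/2\rceil)$, hence $T(m)=\cO(m^2)$.

A general gate is such a $Q$ times a phase. A phase with $m$ controls is a diagonal gate with $m-1$ controls, so induction gives $\cO(m^3)$.
\end{proof}

In particular, adding one control to a whole circuit increases its size by an absolute constant factor.

\begin{lem}\label{lem:table}
Let $y$ be a register of $r$ qudits. Using $r+1$ ancillas, any digit $f(y)$ can be written with $\cO(d^r)$ classical gates, and any diagonal unitary on $y$ costs $\cO(d^r)$ elementary gates.
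\end{lem}
\begin{proof}
Traverse the tree of all prefixes of length at most $r$ depth first. For each depth keep one flag indicating whether $y$ begins with the current prefix. The root flag is $1$. The flag of a child is written and erased by a doubly-controlled $\INC^{\pm1}$-gate conditioned on the parent flag and the next digit of $y$. At the leaf $y_0$, apply $\land_1$ from the flag to the target $f(y_0)$ times, or apply the desired phase gate to the flag. The tree has fewer than $2d^r$ nodes.
\end{proof}

The next lemma lets us design the circuit for a group as if ancillas were available. It rests on the idea of conditionally clean ancillas \cite{niezisun,khattar}, which \cite{niezi} applies to a fixed prefix of the input.

\begin{lem}\label{lem:borrow}
Let $1\le m<n$. Suppose that the breakpoints of a step operator $S$ have $\nu$ distinct prefixes of length $m$, and let $\mu=\lceil\log_d\nu\rceil$. Then there is a step operator $S'$ on $n-m+\mu$ qudits, with equally many breakpoints, such that the following holds. Any circuit for $S'$ with $g$ gates and at most $m-\mu$ ancillas yields a circuit for $S$ with $\cO(g+\nu m^4)$ gates and one ancilla. The constant is absolute.
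\end{lem}
\begin{proof}
Let $p_0<\dots<p_{\nu-1}$ be the prefixes, and split $x=(p,x')$ and $c_i=(p_{j(i)},c_i')$. Define $S'$ by the angles $\theta_i$ and the breakpoints $(j(i),c_i')$, where $j(i)$ has $\mu$ digits. If $p=p_j$, the phase of $S$ at $x$ equals the phase of $S'$ at $(j,x')$. If $p$ is none of the $p_j$, its angle is $\sum_j\vartheta_j[p>p_j]$, where $\vartheta_j$ is the sum of all $\theta_i$ with $j(i)=j$. Hence the following circuit realizes $S$.
\begin{enumerate}
\item Write $f=[p\in\{p_0,\dots,p_{\nu-1}\}]$ into the ancilla with $\nu$ multi-controlled gates.
\item Conditioned on $f=0$, apply the angles $\vartheta_j[p>p_j]$. Each takes $m$ multi-controlled diagonal gates, one for each possible position of the first difference between $p$ and $p_j$.
\item Permute the basis states of the prefix register such that $p_j\mapsto j$ for all $j$. This takes at most $\nu$ transpositions. Each is a product of fewer than $2m$ transpositions of strings that differ in one digit, and these are multi-controlled gates.
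\item Conditioned on $f=1$, run the circuit for $S'$. In this branch the first $m-\mu$ qudits are in $\ket{0}$ and serve as its ancillas.
\item Undo steps 3 and 1.
\end{enumerate}
Step 4 costs $\cO(g)$ gates. The others consist of $\cO(\nu m)$ gates with at most $m$ controls, so lemma \ref{lem:control} gives the claim.
\end{proof}

\section{Joint decomposition of cascaded entanglers}

\subsection{Results from classical logic synthesis and coding theory}

Our circuit for small groups combines three classical ideas. Finikov's method \cite{finikov} exploits that a matrix with few rows has few distinct columns, and it has a quantum counterpart in \cite{liluo}. Fusion trees \cite{fredman} exploit that $\kappa$ sorted strings branch at fewer than $\kappa$ positions. Bennett's recursive uncomputation \cite{bennett} keeps the workspace small.

Large groups need a different mechanism, because a classical gate on $\poly(n)$ wires carries only $\cO(\log n)$ bits of information. An angle $u$ can carry more. Reading $b$ digits from it, however, requires the multiples $tu$ for $0\le t<d^b$, and the usual circuit supplies them by $b$ separate rotations with angles $u,du,\dots,d^{b-1}u$. This cancels the gain.

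We avoid the repetition by encoding many angles together. In a code for private information retrieval \cite{fazeli}, each symbol can be recovered from many pairwise disjoint sets of stored symbols, although the code has constant rate. Applying the rotations of $t$ such sets produces $tu$ and uses no stored rotation twice. The code we use, given by sums along lines, is of a standard type. To our knowledge its application to rotation angles is new.

\subsection{Decomposition of small groups}

We record the comparison of two strings of equal length in two qudits $(e,\gamma)$. Here $e$ is $1$ if the strings are equal, $\gamma$ is $1$ if the first is larger, and each is $0$ otherwise.

\begin{lem}\label{lem:compare}
Consider two strings of length $L\le n$. Suppose that at each position the comparison of the two digits can be written with $\cO(1)$ gates and ancillas. Then the comparison of the strings can be written with $\cO(L+1)$ gates and $\cO(n^{1/5})$ ancillas. All additional gates are classical, and the constants are absolute if those in the hypothesis are.
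\end{lem}
\begin{proof}
The results $(e,\gamma)$ and $(e',\gamma')$ for two adjacent pieces combine to $(ee',\gamma+e\gamma')$, which three classical gates write into a fresh pair. Let $w=\lceil n^{1/5}\rceil$. To treat a length of at most $w^h$, cut it into at most $w$ nonempty pieces of length at most $w^{h-1}$. Write their results recursively, combine them from left to right, copy the final pair and undo everything else. Each level of the recursion doubles the cost of the level below and adds $\cO(1)$ gates per piece and $\cO(w)$ ancillas. Five levels suffice.
\end{proof}

\begin{lem}\label{lem:small}
Let $\kappa\le\max\{1,\frac15\log_dn\}$. A step operator with $\kappa$ breakpoints on at most $n$ qudits can be realized by $\kappa$ phase gates and $\cO(n)$ classical gates with $\cO(n^{1/5})$ ancillas.
\end{lem}
\begin{proof}
Let $\cB$ be the set of positions at which two consecutive breakpoints first differ, so $|\cB|<\kappa$. Since the breakpoints are sorted, the first difference of any two of them lies in $\cB$. The remaining positions form $|\cB|+1$ possibly empty intervals, which we call \emph{gaps}. Let $\xi$ be the restriction of $x$ to $\cB$.

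Call $i$ a \emph{candidate} for the gap $G$ if $c_i$ agrees with $x$ at all positions of $\cB$ to the left of $G$. Any two candidates first differ to the right of $G$, so they agree on $G$. Let $i(G,\xi)$ be the smallest candidate, or $1$ if there is none. Let $\sigma_G$ be the comparison of $x$ with $c_{i(G,\xi)}$ on $G$.

The data $\xi$ and $(\sigma_G)_G$ determine $[x\ge c_i]$ for every $i$. To see this, scan the gaps and the positions of $\cB$ from left to right. At a position of $\cB$, the comparison of $x$ with $c_i$ is read from $\xi$. As long as no difference has occurred, $i$ is a candidate for the next gap $G$, so $\sigma_G$ is the comparison of $x$ with $c_i$ on $G$. The scan therefore finds the sign of the first difference, or finds that $x=c_i$.

To obtain $\sigma_G$, we first write the digit $a_\tau=\tau_{i(G,\xi)}$ for every $\tau\in\{0,\dots,d-1\}^\kappa$. Each is a function of $\xi$, so by lemma \ref{lem:table} this takes $\cO(d^{2\kappa})$ gates in total. If $\tau(j)$ lists the $j$th digits of $c_1,\dots,c_\kappa$, then the $j$th digit of $c_{i(G,\xi)}$ is now available as $a_{\tau(j)}$. Comparing it with $x_j$ costs $\cO(1)$ gates by lemma \ref{lem:table}. Hence lemma \ref{lem:compare} writes $\sigma_G$ with $\cO(|G|+1)$ gates, after which we erase the $a_\tau$. All gaps together cost $\cO(n+\kappa d^{2\kappa})$ gates.

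The data $\xi$ and $(\sigma_G)_G$ occupy fewer than $3\kappa$ qudits. For each $i$ we write $[x\ge c_i]$ by lemma \ref{lem:table}, apply $P(e^{\mathrm{i}\theta_i})$ to it and erase it. Finally we erase the $\sigma_G$. The circuit has $\cO(n+\kappa d^{3\kappa})$ gates and $\cO(d^\kappa+n^{1/5})$ ancillas, and $d^\kappa=\cO(n^{1/5})$.
\end{proof}

\begin{ex}
Let $d=3$, $n=7$, $c_1=1020211$, $c_2=1022001$ and $c_3=1022021$. Then $\cB=\{4,6\}$, and the gaps are $\{1,2,3\}$, $\{5\}$ and $\{7\}$. For $x=1022100$ the first gap gives equality, and position $4$ shows $x>c_1$. The candidates for the second gap are $2$ and $3$, so the single comparison $x_5>0$ shows both $x>c_2$ and $x>c_3$.
\end{ex}

\subsection{Decomposition of large groups}

The next lemma is the central step. Treating the digits of $t$ one at a time would cost $\cO(rd^j)$ gates, and the lemma saves a factor of order $\min\{r,j+1\}$.

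\begin{lem}\label{lem:gradient}
Let $\rho$ and $t$ be registers of $j\ge0$ and $r\ge1$ qudits, and let $u$ be any real function of $\rho$. The operator
\begin{align*}
\ket{\rho}\ket{t}\mapsto e^{\mathrm{i}\,t\,u(\rho)}\ket{\rho}\ket{t}
\end{align*}
can be realized with $\cO\big(d^j(1+\frac{r}{j+1})\big)$ elementary gates and $j+2$ ancillas.
\end{lem}
\begin{proof}
For $j<7$, apply lemma \ref{lem:table} to $\rho$ together with each digit of $t$. For $j\ge7$ put $b=\lfloor j/7\rfloor$ and $q=d^b$. The base-$q$ expansion $t=\sum_ht_hq^h$ factors the operator into $\lceil r/b\rceil$ operators of the same form, with the functions $q^hu$. It therefore suffices to prove the bound $\cO(d^j)$ for $r\le b$, where $t<q$.

Split $\rho=(y,z)$ such that $y$ has $3b$ digits. We regard $y$ as a point $(\alpha,\beta)$ with $0\le\alpha<q$ and $\beta\in\mathbb{Z}_{q^2}$. For each slope $0\le\eta<q$ and each $\beta_0\in\mathbb{Z}_{q^2}$ define the line
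\begin{align*}
\Lambda=\{(\alpha,\ \beta_0+\eta\alpha\bmod q^2):0\le\alpha<q\}.
\end{align*}
There are $q^3$ points and $q^3$ lines, and exactly one line $\Lambda_\eta(y)$ of slope $\eta$ passes through $y$. Suppose that lines of slopes $\eta\ne\eta'$ both contain $(\alpha,\beta)$ and $(\alpha',\beta')$. Then $q^2$ divides $(\eta-\eta')(\alpha-\alpha')$, whose modulus is below $q^2$, so the two points coincide. Hence for fixed $y$ the sets $\Lambda_\eta(y)\setminus\{y\}$ are pairwise disjoint.

Define $v(\Lambda,z)=\sum_{y'\in\Lambda}u(y',z)$. For every slope we have
\begin{align*}
u(y,z)=v(\Lambda_\eta(y),z)-\sum_{y'\in\Lambda_\eta(y)\setminus\{y\}}u(y',z).
\end{align*}
Summing over $\eta=0,\dots,t-1$ gives
\begin{align}\label{eq:key}
t\,u(y,z)={}&\sum_{\Lambda}A_\Lambda(y,t)\,v(\Lambda,z)\nonumber\\
&-\sum_{y'}B_{y'}(y,t)\,u(y',z),
\end{align}
where the sums run over all lines and all points, and
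\begin{align*}
A_\Lambda(y,t)&=\sum\nolimits_{\eta<t}[\Lambda=\Lambda_\eta(y)],\\
B_{y'}(y,t)&=\sum\nolimits_{\eta<t}[y'\in\Lambda_\eta(y)\setminus\{y\}].
\end{align*}
By disjointness, all these coefficients are $0$ or $1$.

Thus (\ref{eq:key}) is a sum of $2q^3$ terms $f(y,t)\,w(z)$ with $f\in\{0,1\}$ and $w$ real. For each term we use lemma \ref{lem:table} to write $f(y,t)$ into an ancilla, to apply the diagonal unitary $e^{\mathrm{i}fw(z)}$ to this ancilla and $z$, and to erase $f$. Since $(y,t)$ has at most $4b$ digits and $z$ has $j-3b$ digits, $j+2$ ancillas suffice. Because $q^7\le d^j$, the total cost is
\begin{align*}
2q^3\cdot\cO(q^4+d^j/q^3)=\cO(d^j),
\end{align*}
as required.
\end{proof}

Addition in the Fourier basis \cite{draper} turns these phases into a cascaded entangler whose breakpoint is selected by a quantum register.

\begin{cor}\label{cor:select}
Let $\rho$ and $x$ be registers of $j$ and $r$ qudits. Let $l$ and $c$ be integer functions of $\rho$ with $0\le c(\rho)\le d^r$. Each of the operators
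\begin{align}
\ket{\rho}\ket{x}&\mapsto\ket{\rho}\ket{x+l(\rho)\bmod d^r},\label{eq:add}\\
\ket{\rho}\ket{x}\ket{t}&\mapsto\ket{\rho}\ket{x}\ket{t+[x\ge c(\rho)]\bmod d}\label{eq:cinc}
\end{align}
costs $\cO\big(r^2+d^j(1+\frac{r}{j+1})\big)$ elementary gates and $j+2$ ancillas.
\end{cor}
\begin{proof}
The Fourier transform $F$ over $\mathbb{Z}_{d^r}$ is, up to a relabelling of the wires, an exact product of $r$ single-qudit gates and $\cO(r^2)$ diagonal two-qudit gates \cite{muthukrishnan}. Each of the latter costs $\cO(1)$ gates by lemma \ref{lem:control}. Lemma \ref{lem:gradient} with $u(\rho)=2\pi l(\rho)/d^r$ maps $\ket{\rho}F\ket{x}$ to $\ket{\rho}F\ket{x+l(\rho)}$. Conjugating by $F$ gives (\ref{eq:add}).

For (\ref{eq:cinc}), add $l(\rho)=d^r-c(\rho)$ to the number $td^r+x$ modulo $d^{r+1}$. A carry enters $t$ if and only if $x\ge c(\rho)$. Subtracting $l(\rho)$ modulo $d^r$ from the lower $r$ digits then restores $x$.
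\end{proof}

\begin{lem}\label{lem:large}
Consider fewer than $d^\lambda$ breakpoints on at most $n$ qudits, where $\lambda\ge1$. The rank $R(x)=\sum_i[x\ge c_i]$ can be written into $\lambda$ qudits with
\begin{align*}
\cO\big(n^2\lambda+d^\lambda(1+n/\lambda)\big)
\end{align*}
elementary gates and $\lambda+1$ further ancillas. Any step operator with these breakpoints obeys the same gate bound with $2\lambda+1$ ancillas.
\end{lem}
\begin{proof}
Pad the list with copies of $d^n$, or of the dimension of the register if it is shorter, to length $d^\lambda-1$. Then $R(x)\ge i$ if and only if $x\ge c_i$. Suppose that the leading $j$ digits of $R(x)$ have been written and form the number $\rho$. The next digit is
\begin{align*}
\sum_{v=1}^{d-1}\big[x\ge c_{(\rho d+v)d^{\lambda-j-1}}\big],
\end{align*}
so $d-1$ operators (\ref{eq:cinc}) write it. Summing their costs over $0\le j<\lambda$ gives the bound, since $\sum_{j<\lambda}d^j/(j+1)=\cO(d^\lambda/\lambda)$.

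The angle of the step operator at $x$ is $\theta_1+\dots+\theta_{R(x)}$. We write $R(x)$, apply this angle by lemma \ref{lem:table} with $\cO(d^\lambda)$ gates and erase $R(x)$.
\end{proof}

\subsection{The optimal gate count}

The lower bounds adapt the parameter counting of \cite{bullock} and the discretization argument used in \cite{liluo}. For monomial circuits we count sign patterns instead of discretizing.

\begin{lem}\label{lem:lower}
Let $2\le k\le d^n$.
\begin{enumerate}
\item[(a)] Some operator (\ref{eq:U}) with $k$ distinct phases needs $\Omega(n+nk/\log(nk))$ gates, even with arbitrary three-qudit gates and any number of ancillas.
\item[(b)] If $k\le d^{n/2}$, some such operator needs $\Omega(nk/\log W)$ gates in every monomial circuit on $W\ge2$ wires.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $g$ gates always suffice. They touch at most $3g$ ancillas, so we may assume exactly $g$ three-qudit gates on $n+3g$ wires. There are at most $(n+3g)^{3g}$ ways to place them.

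First take the breakpoints $1,\dots,k-1$. The entry of $U$ at $x=0$ differs from all others, so $U$ commutes with $\INC$ on none of the $n$ qudits. Every qudit must be touched, hence $g\ge n/3$.

For the same breakpoints, $(\phi_1,\dots,\phi_k)$ ranges over an open subset of a $k$-dimensional torus. For each placement, the corresponding $k$ matrix elements of the circuit are smooth functions on $\mathrm{U}(d^3)^g$, a manifold of dimension $d^6g$. Smooth maps do not increase Hausdorff dimension, so $d^6g\ge k$. This proves (a) for $k>d^{n/2}$, where $nk/\log(nk)\le2k$.

For $k\le d^{n/2}$, the number of possible sets of breakpoints is
\begin{align}\label{eq:count}
\binom{d^n-1}{k-1}\ge\Big(\frac{d^n}{k}\Big)^{k-1}\ge d^{n(k-1)/2}.
\end{align}
Fix distinct phases with $|\phi_i-(-1)^i|\le1/4$. At the smallest point that belongs to only one of two sets of breakpoints, the two ranks differ by one. The two operators therefore have distance at least $3/2$ in operator norm.

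The group $\mathrm{U}(d^3)$ has a $\frac1{2g}$-net with at most $(Cg)^{2d^6}$ elements, where $C$ depends only on $d$. Rounding every gate to the net changes a circuit by at most $1/2$, so different sets of breakpoints give different rounded circuits. Thus
\begin{align*}
d^{n(k-1)/2}\le\big((n+3g)^3(Cg)^{2d^6}\big)^g,
\end{align*}
which means $g\log(n+g)=\Omega(nk)$. Either $g\ge nk$ or $\log(n+g)\le2\log(nk)$, and (a) follows.

(b) Suppose again that $g$ gates always suffice. Fix the classical gates and the positions of the diagonal gates, for which there are $W^{\cO(g)}$ choices. The circuit maps $\ket{x}\ket{0\dots0}$ to a basis state times a phase. The vector of these $d^n$ phases depends on the entries of the diagonal gates through a continuous group homomorphism. Its image $\mathcal{T}$ is a torus of dimension at most $dg$, so $\mathcal{T}$ contains at most $2^{dg}$ vectors with entries $\pm1$.

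Choose the $\phi_i$ such that their arguments and $\pi$ are rationally independent. By Kronecker's theorem, the powers of $U$ are dense among all diagonal unitaries that are constant on the same blocks. If the closed group $\mathcal{T}$ contains the diagonal of $U$, it therefore contains the vector with entry $(-1)^i$ on the $i$th block. This vector determines the breakpoints. By (\ref{eq:count}) we get $d^{n(k-1)/2}\le W^{\cO(g)}2^{dg}$, which proves (b).
\end{proof}

\begin{thm}\label{thm:main}
Fix $d\ge2$ and let $2\le k\le d^n$. Every operator (\ref{eq:U}) can be realized exactly with
\begin{align*}
\cO\Big(n+\frac{nk}{\log(nk)}\Big)
\end{align*}
elementary gates and one ancilla. In the worst case this order is necessary, however many ancillas are allowed.
\end{thm}
\begin{proof}
Necessity is lemma \ref{lem:lower}(a). For bounded $n$, any diagonal unitary is a product of $d^{n-1}=\cO(1)$ multi-controlled gates. So let $n$ be large and write $U=\phi_1S$. The factor $\phi_1$ costs one gate.

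\emph{Case $k\le n^{20}$.} Split the breakpoints into $\lceil(k-1)/\kappa\rceil$ groups of at most $\kappa=\lfloor\frac15\log_dn\rfloor$ elements. Let $Cn^{1/5}$ bound the number of ancillas in lemma \ref{lem:small}, and put $m=\lceil Cn^{1/5}\rceil+\kappa<n$. Apply lemma \ref{lem:borrow} to each group. Since $\mu\le\nu\le\kappa$, it provides enough ancillas to realize $S'$ by lemma \ref{lem:small}. A group thus costs $\cO(n+\kappa m^4)=\cO(n)$ gates and one ancilla. The total is $\cO(n+nk/\log n)$, and $\log(nk)\le21\log n$.

\emph{Case $k>n^{20}$.} Put $\lambda=\lfloor\frac15\log_dk\rfloor\le n/5$ and $m=2\lambda+1<n$. Sort the breakpoints into classes by their prefix of length $m$. Split each class into groups of $d^\lambda-1$ elements and at most one smaller group. Since $d^m\le dk^{2/5}$ and $k/d^\lambda\ge k^{4/5}$, the number of groups is at most
\begin{align*}
\frac{k}{d^\lambda-1}+d^m=\cO(k/d^\lambda).
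\end{align*}
For each group, lemma \ref{lem:borrow} applies with $\nu=1$ and $\mu=0$ and provides the $2\lambda+1$ ancillas of lemma \ref{lem:large}. Because $d^\lambda\ge n^4/d$, a group costs one ancilla and
\begin{align*}
\cO\big(m^4+n^2\lambda+d^\lambda(1+n/\lambda)\big)=\cO(nd^\lambda/\lambda)
\end{align*}
gates. The total is $\cO(nk/\lambda)$, and $\lambda=\Theta(\log(nk))$.

In both cases all groups reuse the same ancilla.
\end{proof}

\begin{thm}\label{thm:monomial}
Fix $d\ge2$ and let $n\ge2$. Up to a global phase, every operator (\ref{eq:U}) can be realized by $k-1$ phase gates and $\cO(n+nk/\log n)$ classical gates with $\cO(n^{1/5})$ ancillas. For $2\le k\le d^{n/2}$ this order is necessary in the worst case for monomial circuits with $\poly(n)$ ancillas.
\end{thm}
\begin{proof}
Apply lemma \ref{lem:small} to groups of at most $\max\{1,\lfloor\frac15\log_dn\rfloor\}$ breakpoints. Necessity follows from both parts of lemma \ref{lem:lower} with $W=\poly(n)$.
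\end{proof}

The constants in both theorems depend on $d$. The following variant improves on \cite{beer} also when $d$ grows with $n$.

\begin{cor}\label{cor:uniform}
Every operator (\ref{eq:U}) can be realized with $\cO(nk)$ elementary gates and one ancilla, where the constant is absolute.
\end{cor}
\begin{proof}
We treat each breakpoint $c$ separately. For a constant digit $v$, one controlled $\INC$-gate writes $[x_j=v]$. To write $[x_j>v]$, let the target qudit control the diagonal gate $(-1)^{[x_j>v]}$ on $x_j$, and conjugate by a Hadamard gate on the levels $0$ and $1$ of the target. By lemma \ref{lem:control} these costs are absolute constants.

Lemma \ref{lem:compare} now writes the comparison $(e,\gamma)$ of $x$ with $c$. We apply the phase gate to both qudits and erase them. If $n$ exceeds an absolute constant, lemma \ref{lem:borrow} with $\nu=1$ and $m=\cO(n^{1/5})$ reduces the ancillas to one at total cost $\cO(n)$. For smaller $n$ we use $\cO(n)$ multi-controlled diagonal gates, as in step 2 of that lemma.
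\end{proof}

We finish with three consequences for qubits.

\begin{cor}\label{cor:apps}
Let $d=2$ and $n\ge2$. The following exact circuits of elementary gates exist.
\begin{enumerate}
\item[(a)] The oracle $\ket{x}\ket{t}\mapsto\ket{x}\ket{t\oplus f(x)}$ of an $n$-bit Boolean function with $s\ge1$ ones costs $\cO(n+ns/\log(ns))$ gates and one ancilla.
\item[(b)] The oracle of any $n$-bit Boolean function costs $\cO(2^n/n)$ gates and one ancilla.
\item[(c)] An $n$-qubit state with $s\ge2$ nonzero amplitudes can be prepared with $\cO(n+ns/\log(ns))$ gates and $\cO(\log s)$ ancillas.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Hadamard gates on $t$ turn the oracle into the diagonal operator $(-1)^{tf(x)}$, which has at most $2s+1$ blocks. Apply theorem \ref{thm:main}.

(b) We may assume that $n$ is large. Let $L$ be the power of two with $n/8<L\le n/4$. Split $x=(p,\rho,z)$, where $\rho$ has $L$ bits, $z$ has $\log L$ bits and $p$ has the remaining $m\ge2L+2$ bits. For a fixed prefix $p_0$, let $l(\rho)$ be the $L$-bit word whose $z$th bit is $f(p_0,\rho,z)$. Write $l(\rho)$ by (\ref{eq:add}) with $j=r=L$, add its $z$th bit to $t$ by $L$ multi-controlled gates, and erase it. This takes $\cO(2^L)$ gates and $2L+2$ ancillas.

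As in steps 1, 3, 4 and 5 of lemma \ref{lem:borrow}, we condition this circuit on $p=p_0$ and use the prefix as its workspace. The overhead is $\cO(m^4)=\cO(2^L)$. All $2^m$ prefixes together cost $\cO(2^{m+L})=\cO(2^n/L)$ gates.

(c) For $s\le n^3$ we use theorem 1 of \cite{liluo}, which gives $\cO(n+ns/\log n)$ gates without ancillas. For $s>n^3$, write the state as $\sum_{i=1}^s\psi_i\ket{c_i}$ with $c_1<\dots<c_s$ and put $\lambda=\lceil\log(s+1)\rceil$. Any state on $\lambda$ qubits can be prepared with $\cO(2^\lambda)$ gates \cite{plesch}, so we start from $\sum_i\psi_i\ket{i}\ket{0}$. The operator (\ref{eq:add}) produces $\sum_i\psi_i\ket{i}\ket{c_i}$. Since $R(c_i)=i$, the inverse of the rank circuit of lemma \ref{lem:large} erases $i$. This takes $2\lambda+2$ ancillas and $\cO(n^2\lambda+s+ns/\lambda)=\cO(ns/\log(ns))$ gates.
\end{proof}

The order in (b) is optimal, as the net argument of lemma \ref{lem:lower} shows when applied to all $2^{2^n}$ oracles. It does not contradict \cite{niezi}, whose lower bounds assume a finite gate set. The order in (c) matches the lower bound of \cite{liluo} for unlimited ancillas. For superpolynomial $s$ and $a=\cO(\log s)$ it is $o(ns/\log(n+a))$. Hence the trade-off of \cite{liluo} is not optimal for unrestricted rotations, which answers the question posed there in the negative.

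\section{Conclusion}

\subsection{Summary}

For fixed $d$, a diagonal unitary with $k$ blocks costs $\Theta(n+nk/\log(nk))$ gates in the worst case, and the one ancilla that carries the phase gates in \cite{welch,beer} is enough to attain this. For $k\ge\log n$ the bound gains a factor of order $n\log(nk)$ over \cite{beer} and of order $\log(nk)$ over optimal comparators. At $k=d^n$ it becomes the generic order $\Theta(d^n)$.

For $k\ge d^{\epsilon n}$ with fixed $\epsilon>0$ only $\cO(k)$ gates are needed, wherever the block boundaries lie. Gates that create superpositions are essential for this: at $k=d^{\lfloor n/2\rfloor}$, monomial circuits with $\poly(n)$ ancillas are larger by a factor $\Theta(n/\log n)$ in the worst case.

\subsection{Outlook and open questions}

Our results are asymptotic. The parameters were chosen to keep the proofs short, the constants are large, and we claim no advantage for small registers. Better codes in lemma \ref{lem:gradient} and linear-size multi-controlled gates \cite{jiang} are natural ways to reduce the constants.

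For large $k$, theorem \ref{thm:main} uses up to $\cO(nk/\log k)$ rotations, which a finite gate set would have to approximate. In a fault-tolerant setting theorem \ref{thm:monomial} is therefore the more relevant result, since it keeps the $k-1$ phase gates of \cite{welch,beer}. We have not determined the optimal $T$-count, for which the methods of \cite{tcount} may be useful.

It also remains open whether the last ancilla can be removed for arbitrary phases, and how the optimal gate count depends on $d$. A single-qudit gate has $d^2$ parameters, so the bound of corollary \ref{cor:uniform} need not be tight for large $d$.

\end{document}
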